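\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\bE{\mathbb{E}}
\def\bN{\mathbb{N}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\bS{\mathbb{S}}
\def\cE{\mathcal{E}}
\def\cR{\mathcal{R}}
\def\cW{\mathcal{W}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\floor}[1]{\lfloor{#1}\rfloor}
\newcommand{\eee}{\mathrm e}
\newcommand{\ud}{\mathrm{\,d}}

\title[Wave maps with Brownian boundary data]{A short construction of wave maps with Brownian boundary data in dimension $1+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brze\'zniak and Jendrej considered a lattice scheme for $\bS^d$-valued wave maps with Brownian data on a light cone in $\bR^{1+1}$. They showed that a subsequence of the approximations converges in law to a stationary field with L\'evy's modulus of continuity.
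We give a short, self-contained proof of this theorem, which uses neither chaining nor heat kernel estimates from the literature. The modulus of continuity is read off from a single pair of points at which it is nearly attained.

We also give a short proof of their second theorem, the convergence of the scheme for absolutely continuous data. Here one weighted estimate yields existence, uniqueness and convergence together, for data of any size.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}

Fix $d \geq 1$. Wave maps from $\bR^{1+1}$ to the unit sphere $\bS^d \subset \bR^{d+1}$ are the critical points of the action $\frac12\iint(|\partial_t\psi|^2 - |\partial_x\psi|^2)\ud x\ud t$. In the variables $u = t+x$, $v = t-x$, the future light cone becomes the quadrant $[0,\infty)^2$. Prescribing the map on its boundary leads to the characteristic Cauchy problem
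\begin{equation}
\label{eq:wm}
\partial_u\partial_v\phi = -(\partial_u\phi\cdot\partial_v\phi)\phi, \qquad \phi(u,0) = \phi_+(u), \qquad \phi(0,v) = \phi_-(v).
\end{equation}
Throughout, $\phi_\pm : [0,\infty) \to \bS^d$ are continuous and $\phi_+(0) = \phi_-(0)$.

We speak of \emph{Brownian boundary data} if this common initial point is uniformly distributed and, conditionally on it, $\phi_+$ and $\phi_-$ are independent Brownian motions on $\bS^d$ with generator $\frac12\Delta$. Such data formally correspond to the Gibbs measure of the equation, see \cite[Section 4.4]{BJ}. They are too rough for the nonlinearity to have a classical meaning. Brze\'zniak and Jendrej \cite{BJ} therefore introduced approximations $\Phi_N(\phi_+,\phi_-)$ on the lattice of mesh $2^{-N}$, recalled in Definition~\ref{def:scheme}, and defined a solution to be a limit in law of a subsequence of them.

\subsection{Main results}

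L\'evy's modulus of continuity is the non-decreasing function
\[
h(\rho) := \sqrt{\rho\log(1/\rho)} \quad\text{for } 0 < \rho \leq \eee^{-1}, \qquad h(\rho) := \eee^{-1/2} \quad\text{for } \rho \geq \eee^{-1}.
\]
Our purpose is to give a simple proof of the main theorem of \cite{BJ} (Theorems 1 and 4.11 there; we use the numbering of the arXiv version).

\begin{mainthm}[Brze\'zniak and Jendrej]
\label{thm:1}
For Brownian boundary data, the sequence $\Phi_N(\phi_+,\phi_-)$ is tight in $C([0,\infty)^2)$, and so has a subsequence converging in law. Any limit $\phi$ of such a subsequence takes values in $\bS^d$ almost surely, and:
\begin{enumerate}[1)]
\item for every $z \in [0,\infty)^2$, the fields $\phi(z + \cdot)$ and $\phi$ have the same law;
\item for every $L > 0$, almost surely,
\[
\sup_{x, y \in [0,L]^2,\ x \neq y} \frac{|\phi(x) - \phi(y)|}{h(|x-y|)} < \infty.
\]
\end{enumerate}
\end{mainthm}

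The proof also gives a Gaussian tail for this supremum, see \eqref{eq:K-bound}. The notion of solution used here is supported by a second result of \cite{BJ}, for which we also give a short proof. It is not needed for Theorem~\ref{thm:1}.

\begin{mainthm}[Brze\'zniak and Jendrej]
\label{thm:2}
For locally absolutely continuous boundary data, \eqref{eq:wm} has exactly one solution in the sense of Definition~\ref{def:sol}, and it is the locally uniform limit of $\Phi_N(\phi_+,\phi_-)$.
\end{mainthm}

\subsection{Related works}

The only earlier proof of Theorem~\ref{thm:1} known to us is that of \cite{BJ}. We keep its basic observation that one step of the scheme preserves the law of a sampled Brownian path, and reprove it in Lemma~\ref{lem:stationary}. We also keep the use of Prokhorov's theorem, which in this subject goes back to McKean \cite{McKean}.

Between these two steps, the argument of \cite{BJ} takes a tail bound from the heat kernel estimates of Cheng, Li and Yau \cite{CLY}, sums it over all dyadic scales, and performs a two-parameter chaining on the lattice. It then transfers the result to the interpolated field, treating distances above and below the mesh size separately. This is most of the proof, and it is the part we replace.

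The tools we use have classical antecedents. Lemma~\ref{lem:modulus} is an inequality of the type discovered by Garsia, Rodemich and Rumsey \cite{GRR}, whose proof iterates over a sequence of scales. We need it only for Lipschitz functions. The quantity to be estimated is then finite a priori and error terms can be absorbed into it, as in the familiar estimate of an operator norm on a net \cite[Section 4.4]{Vershynin}. The test function in Lemma~\ref{lem:gauss} is the one behind the Gaussian mixture martingale of Robbins and Siegmund \cite{RS}. Writing linear interpolation as an average of roundings is a standard device.

Stronger notions of solution for Brownian data require much harder arguments. Bringmann, L\"uhrmann and Staffilani \cite{BLS} proved probabilistic local well-posedness for compact targets. Bringmann \cite{Bringmann} proved global well-posedness and invariance of the Gibbs measure when the target is a compact Lie group. These works use other approximations than $\Phi_N$. Like \cite{BJ}, we do not address uniqueness of the limit in Theorem~\ref{thm:1}.

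Well-posedness for absolutely continuous data is due to Keel and Tao \cite{KT}; see \cite{BJ} for the characteristic problem and \cite{BJR} for the forced equation. For $d = 2$, the lattice equation describes the Gauss maps of discrete surfaces of constant negative curvature \cite{BP}. Bobenko, Matthes and Suris \cite{BMS} proved convergence of such discretisations for smooth data by Gronwall estimates. The exponential weights in Lemma~\ref{lem:stability} follow Bielecki \cite{Bielecki}.

\subsection{Organisation of the paper}

Section~\ref{sec:stability} contains a stability estimate for \eqref{eq:wm}, valid for large data. In Section~\ref{sec:discrete} we define the scheme and check that its output solves the continuous equation up to a small error, which gives Theorem~\ref{thm:2}. In \cite{BJ} the comparison is made the other way round, by inserting the exact solution into the discrete equation. Reversing it removes the need for a discrete perturbation theory and for a separate existence proof.

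Theorem~\ref{thm:1} is proved in Section~\ref{sec:random}, which relies only on Section~\ref{ssec:scheme}. By stationarity, increments along lattice lines are Brownian increments, and so have a Gaussian moment. Convexity extends this bound to all pairs of points of the quadrant. Finally, if the modulus of continuity is nearly attained at one pair of points, then half of it is attained at all nearby pairs, so it is controlled by an integral of the increments.

\subsection{Notation}

We write $\bN = \{0,1,\ldots\}$, $\bN^* = \bN\setminus\{0\}$ and $D_L := [0,L]^2$; from now on $L \in \bN^*$. The Euclidean norm is $|\cdot|$, and $|(u,v)|_1 := |u| + |v|$. The integer part $\floor{\cdot}$ acts on vectors coordinatewise. The Polish space $C([0,\infty)^2)$ consists of the continuous $\bR^{d+1}$-valued functions, with locally uniform convergence. A point is \emph{dyadic} if it lies in $2^{-N}\bN^2$ for some $N$.

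\section{Stability for absolutely continuous boundary data}
\label{sec:stability}

\subsection{Notion of a solution}

We adopt the definition of \cite{BJ}.

\begin{definition}
\label{def:sol}
A map $\phi : [0,\infty)^2 \to \bS^d$ solves \eqref{eq:wm} if its first partial derivatives exist almost everywhere, $\partial_u\phi\cdot\partial_v\phi$ is integrable on every $D_L$, and for all $u, v \geq 0$
\[
\phi(u,v) = \phi_+(u) + \phi_-(v) - \phi_+(0) - \int_0^u\!\!\int_0^v (\partial_u\phi\cdot\partial_v\phi)\phi.
\]
\end{definition}

Let $\cE = \cE_L$ be the space of functions $f : D_L \to \bR^{d+1}$ of the form
\begin{equation}
\label{eq:E}
f(u,v) = c + \int_0^u \alpha + \int_0^v \beta + \int_0^u\!\!\int_0^v g, \qquad \alpha, \beta \in L^1([0,L]),\ g \in L^1(D_L).
\end{equation}
The boundary values of $f$ determine $c, \alpha, \beta$, and $g = \partial_u\partial_v f$. We set
\[
[f] := |c| + \|\alpha\|_{L^1} + \|\beta\|_{L^1}, \qquad \|f\|_\cE := [f] + \|g\|_{L^1}.
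\]
Then $\cE$ is a Banach space and $\|f\|_{L^\infty} \leq \|f\|_\cE$. By the theorems of Fubini and Lebesgue, almost everywhere
\begin{equation}
\label{eq:partials}
\partial_u f(u,v) = \alpha(u) + \int_0^v g(u,\cdot), \qquad \partial_v f(u,v) = \beta(v) + \int_0^u g(\cdot,v).
\end{equation}
Hence $|\partial_u f| \leq a_f(u) := |\alpha(u)| + \int_0^L|g(u,\cdot)|$, and likewise $|\partial_v f| \leq b_f(v)$, where $a_f$ and $b_f$ have $L^1$ norms at most $\|f\|_\cE$. It follows that
\[
\cW f := \partial_u\partial_v f + (\partial_u f\cdot\partial_v f)f
\]
defines a continuous map $\cE \to L^1(D_L)$, made of a bounded linear and a bounded trilinear term. For locally absolutely continuous data, the solutions of \eqref{eq:wm} are exactly the $\bS^d$-valued maps with boundary values $\phi_\pm$ that belong to every $\cE_L$ and satisfy $\cW\phi = 0$.

\subsection{A stability estimate for large data}

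\begin{lemma}
\label{lem:stability}
Let $f, \wt f \in \cE$ satisfy $|f|, |\wt f| \leq 1$ and $\|f\|_\cE, \|\wt f\|_\cE \leq R$. Then
\[
\|f - \wt f\|_\cE \leq C(R)\big([f - \wt f] + \|\cW f - \cW\wt f\|_{L^1}\big).
\]
\end{lemma}

\begin{proof}
Write $\zeta := f - \wt f$ in the form \eqref{eq:E}, and set $a := a_f + a_{\wt f}$, $b := b_f + b_{\wt f}$. We have
\[
g = \cW f - \cW\wt f - (\partial_u\zeta\cdot\partial_v f)f - (\partial_u\wt f\cdot\partial_v\zeta)f - (\partial_u\wt f\cdot\partial_v\wt f)\zeta.
\]
Using \eqref{eq:E} and \eqref{eq:partials} for $\zeta$, we get
\begin{equation}
\label{eq:volterra}
|g(u,v)| \leq F(u,v) + b(v)\int_0^v|g(u,\cdot)| + a(u)\int_0^u|g(\cdot,v)| + a(u)b(v)\int_0^u\!\!\int_0^v|g|,
\end{equation}
where $F := |\cW f - \cW\wt f| + b(v)|\alpha(u)| + a(u)|\beta(v)| + a(u)b(v)[\zeta]$ satisfies
\[
\|F\|_{L^1} \leq \|\cW f - \cW\wt f\|_{L^1} + (2R + 4R^2)[\zeta].
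\]
Let $\mu(u) := \exp(-3\int_0^u a)$ and $\nu(v) := \exp(-3\int_0^v b)$, so that $\int_u^L a\mu \leq \frac13\mu(u)$ and $\int_v^L b\nu \leq \frac13\nu(v)$. Multiply \eqref{eq:volterra} by $\mu(u)\nu(v)$ and integrate over $D_L$. By Fubini's theorem,
\[
\|\mu\nu g\|_{L^1} \leq \|F\|_{L^1} + \big(\tfrac13 + \tfrac13 + \tfrac19\big)\|\mu\nu g\|_{L^1}.
\]
Since $\mu\nu \geq \eee^{-12R}$, this gives $\|g\|_{L^1} \leq \frac92\eee^{12R}\|F\|_{L^1}$.
\end{proof}

\section{Discrete wave maps}
\label{sec:discrete}

\subsection{Definition of the scheme}
\label{ssec:scheme}

For $V \in \bR^{d+1}$, let $\cR_V$ be the orthogonal map given by $\cR_V S := 2|V|^{-2}(V\cdot S)V - S$ if $V \neq 0$, and $\cR_0 S := -S$. For $P, Q \in \bS^d$, the map $\cR_{P+Q}$ exchanges $P$ and $Q$. Therefore $S' := \cR_{P+Q}S$ satisfies
\begin{equation}
\label{eq:swap}
|S' - Q| = |S - P|, \qquad |S' - P| = |S - Q|.
\end{equation}

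\begin{definition}
\label{def:scheme}
Let $N \in \bN$ and $\delta := 2^{-N}$. Define $Y : \bN^2 \to \bS^d$ by $Y(m,0) := \phi_+(m\delta)$, $Y(0,n) := \phi_-(n\delta)$ and
\begin{equation}
\label{eq:scheme}
Y(m+1,n+1) := \cR_{Y(m+1,n) + Y(m,n+1)}Y(m,n).
\end{equation}
We denote by $\phi_N = \Phi_N(\phi_+,\phi_-)$ the function on $[0,\infty)^2$ that equals $Y(m,n)$ at $(m\delta,n\delta)$ and, on each closed cell of the lattice $\delta\bN^2$, is affine in $u$ and affine in $v$.
\end{definition}

The function $\phi_N$ is locally Lipschitz, satisfies $|\phi_N| \leq 1$, and depends on the data in a Borel way. At any given dyadic point, $|\phi_N| = 1$ for all large $N$.

\subsection{Convergence for absolutely continuous data}

\begin{lemma}
\label{lem:consistency}
For locally absolutely continuous data and any $L$, the sequence $\phi_N$ is bounded in $\cE_L$, and $\|\cW\phi_N\|_{L^1(D_L)} \to 0$.
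\end{lemma}

\begin{proof}
For $0 \leq m, n < 2^N L$, set $a_m := |Y(m+1,0) - Y(m,0)|$ and $b_n := |Y(0,n+1) - Y(0,n)|$. The sums $\sum a_m$ and $\sum b_n$ are at most $A := \max_\pm\|\phi_\pm'\|_{L^1([0,L])}$. The largest of all the $a_m$ and $b_n$, denoted by $\epsilon_N$, tends to $0$. We may assume $\epsilon_N \leq \frac12$.

Consider the cell with corner values $S = Y(m,n)$, $P = Y(m+1,n)$, $Q = Y(m,n+1)$ and $S' = Y(m+1,n+1)$. Put
\[
p := P - S, \qquad q := Q - S, \qquad M := \tfrac12(P+Q), \qquad \kappa := S' + S - P - Q.
\]
By \eqref{eq:swap}, opposite sides of every cell have equal lengths, so $|p| = a_m$ and $|q| = b_n$. In particular $|M - S| \leq \epsilon_N$ and $|M| \geq \frac12$. Since $p\cdot q = 2|M|^2 - 2M\cdot S$, the definition of $\cR$ gives, as in \cite[Lemma 3.9]{BJ},
\[
\kappa = -(p\cdot q)|M|^{-2}M, \qquad\text{hence}\qquad |\kappa| \leq 2a_mb_n.
\]
At the point $\delta(m+s,n+t)$, with $s, t \in [0,1]$, we have $\phi_N = S + sp + tq + st\kappa$. Thus $\delta^2\partial_u\partial_v\phi_N = \kappa$ on the cell, and $\|\phi_N\|_\cE \leq 1 + 2A + 2A^2$. Moreover,
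\begin{align*}
\delta^2\,\cW\phi_N &= \kappa + \big((p + t\kappa)\cdot(q + s\kappa)\big)\phi_N \\
&= (p\cdot q)\big(\phi_N - |M|^{-2}M\big) + \big(\kappa\cdot(\phi_N - S)\big)\phi_N.
\end{align*}
Here $|\phi_N - S| \leq 2\epsilon_N$ and $\big||M|^{-2}M - S\big| \leq |M|^{-1} - |M| + \epsilon_N \leq 4\epsilon_N$. So the integral of $|\cW\phi_N|$ over the cell is at most $10\epsilon_N a_mb_n$, and $\|\cW\phi_N\|_{L^1} \leq 10A^2\epsilon_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Fix $L$. The derivatives of $\phi_N(\cdot,0)$ and $\phi_N(0,\cdot)$ are the averages of $\phi_\pm'$ over dyadic intervals, so they converge to $\phi_\pm'$ in $L^1([0,L])$. Thus $[\phi_N - \phi_{N'}] \to 0$ as $N, N' \to \infty$. By Lemmas~\ref{lem:stability} and \ref{lem:consistency}, $\phi_N$ is a Cauchy sequence in $\cE_L$. As $L$ is arbitrary, $\phi_N$ converges in every $\cE_L$, hence locally uniformly, to a map $\phi$ with boundary values $\phi_\pm$. Continuity of $\cW$ gives $\cW\phi = 0$. Also $|\phi| = 1$ at dyadic points, hence everywhere. So $\phi$ is a solution, and by Lemma~\ref{lem:stability} it is the only one.
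\end{proof}

\section{Wave maps with Brownian boundary data}
\label{sec:random}

In this section, $Y$ and $\phi_N$ are given by Definition~\ref{def:scheme} with Brownian boundary data.

\subsection{Stationarity and Gaussian increments}

\begin{lemma}
\label{lem:stationary}
For every $z \in \delta\bN^2$, the fields $\phi_N(z + \cdot)$ and $\phi_N$ have the same law.
\end{lemma}

\begin{proof}
The two variables play symmetric roles, so it suffices to compare $Y$ with $Y(\cdot,\cdot+1)$. Both are obtained from their boundary values by the recursion \eqref{eq:scheme}, so it suffices to compare these boundary values.

The heat kernel of $\bS^d$ at time $\delta$ is invariant under isometries, hence of the form $H(|P-Q|)$. Thus, for $k \geq 1$, the vector
\[
(X_{-k},\ldots,X_k) := \big(Y(0,k),\ldots,Y(0,1),Y(0,0),Y(1,0),\ldots,Y(k,0)\big)
\]
has density $|\bS^d|^{-1}\prod_{j=-k}^{k-1}H(|X_{j+1} - X_j|)$. For $|j| < k$, let $\sigma_j$ be the transformation of $(\bS^d)^{2k+1}$ that replaces $X_j$ by $\cR_{X_{j-1}+X_{j+1}}X_j$. It preserves the product measure, being an isometry in $X_j$ when the other entries are fixed. By \eqref{eq:swap}, it merely exchanges two factors of the density. So it preserves the law of the vector.

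Apply $\sigma_0, \sigma_1, \ldots, \sigma_{k-1}$ in this order. When $\sigma_j$ acts, the entry $Y(j,0)$ has neighbours $Y(j,1)$ and $Y(j+1,0)$, so it becomes $Y(j+1,1)$. We end with
\[
\big(Y(0,k),\ldots,Y(0,1),Y(1,1),\ldots,Y(k,1),Y(k,0)\big),
\]
which therefore has the same density. Integrating out the last two entries, we see that the boundary values of $Y(\cdot,\cdot+1)$ and of $Y$, up to index $k-1$ on both axes, have the same law. Since $k$ is arbitrary, this proves the lemma.
\end{proof}

\begin{lemma}
\label{lem:gauss}
Let $B$ be a Brownian motion on $\bS^d$ and $t > 0$. Then
\[
\bE\exp\Big(\frac{|B_t - B_0|^2}{4t}\Big) \leq 2^{d/2}.
\]
\end{lemma}

\begin{proof}
We may assume that $B_0 = P$ is deterministic. On the sphere, the function $\gamma(Q) := \frac12|Q-P|^2 = 1 - P\cdot Q$ satisfies $\Delta\gamma = d\,(P\cdot Q) \leq d$ and $|\nabla\gamma|^2 = 1 - (P\cdot Q)^2 \leq 2\gamma$. Hence $w(\tau,Q) := \tau^{-d/2}\eee^{\gamma(Q)/\tau}$ satisfies
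\[
\Big(\partial_\tau + \frac12\Delta\Big)w = \Big(\frac{\Delta\gamma - d}{2\tau} + \frac{|\nabla\gamma|^2 - 2\gamma}{2\tau^2}\Big)w \leq 0.
\]
So $s \mapsto \bE\,w(t+s,B_s)$ is non-increasing, and $\bE\,w(2t,B_t) \leq w(t,P) = t^{-d/2}$.
\end{proof}

For a function $f$ of two variables, we set
\[
G_f(x,y) := \exp\Big(\frac{|f(x) - f(y)|^2}{8|x-y|_1}\Big) \quad\text{if } x \neq y, \qquad G_f(x,x) := 1.
\]

\begin{lemma}
\label{lem:increments}
For all $N \in \bN$ and $x, y \in [0,\infty)^2$, we have $\bE\,G_{\phi_N}(x,y) \leq 2^{d/2}$.
\end{lemma}

\begin{proof}
Write $G = G_{\phi_N}$. The function $(\xi,s) \mapsto |\xi|^2/s$, defined for $s > 0$ and extended by $0$ at $(0,0)$, is the supremum over $\eta \in \bR^{d+1}$ of the linear forms $2\eta\cdot\xi - |\eta|^2s$. It is therefore subadditive and convex.

First let $x, y \in \delta\bN^2$, and put $z := (y_1,x_2)$. Subadditivity gives $G(x,y) \leq G(x,z)G(z,y)$. By Lemma~\ref{lem:stationary}, an increment along a lattice line has the law of an increment of $\phi_+$ or $\phi_-$. By Lemma~\ref{lem:gauss}, each of the two factors thus has second moment at most $2^{d/2}$, and the Cauchy--Schwarz inequality gives the bound.

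For general $x$ and $\theta \in [0,1)^2$, let $x_\theta := \delta\floor{x/\delta + \theta} \in \delta\bN^2$. Then
\[
\phi_N(x) = \int_{[0,1)^2}\phi_N(x_\theta)\ud\theta, \qquad |x-y|_1 = \int_{[0,1)^2}|x_\theta - y_\theta|_1\ud\theta.
\]
Indeed, for $\vartheta$ uniform in $[0,1)$, the number $\floor{s + \vartheta}$ equals $\floor s + 1$ with probability $s - \floor s$, and $\floor s$ otherwise. These are the weights of linear interpolation, which gives the first identity. The second holds because $\floor{s + \vartheta}$ has mean $s$ and is non-decreasing in $s$. Jensen's inequality now yields $G(x,y) \leq \int G(x_\theta,y_\theta)\ud\theta$, and we take expectations.
\end{proof}

\subsection{The modulus of continuity}

Define
\[
K_L(f) := \sup_{x, y \in D_L,\ x \neq y}\frac{|f(x) - f(y)|}{h(|x-y|_1)}.
\]

\begin{lemma}
\label{lem:modulus}
If $f : D_L \to \bR^{d+1}$ is Lipschitz and $|f| \leq 1$, then
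\[
\exp\big(K_L(f)^2/64\big) \leq \eee^{34}\int_{D_L}\int_{D_L}G_f(x,y)\ud x\ud y.
\]
\end{lemma}

\begin{proof}
Let $I$ be the integral and $K := K_L(f)$, which is finite because $f$ is Lipschitz. As $I \geq 1$, we may assume $K^2/64 > 34$. Choose $x_0, y_0 \in D_L$ with $r := |x_0 - y_0|_1 > 0$ and
\[
|f(x_0) - f(y_0)| \geq \tfrac34Kh(r).
\]
The left side is at most $2$, so $h(r) < \eee^{-1/2}$, that is, $\ell := \log(1/r) > 1$. Put $\rho := \eee^{-7}r$. Since $\eee^7 > 512$,
\[
h(\rho)^2 = \eee^{-7}r(\ell + 7) \leq 8\eee^{-7}r\ell \leq h(r)^2/64.
\]
Let $x, y \in D_L$ satisfy $|x - x_0|_1 \leq \rho$ and $|y - y_0|_1 \leq \rho$. Then $0 < |x-y|_1 \leq 2r$ and, by the definition of $K$,
\[
|f(x) - f(y)| \geq \tfrac34Kh(r) - 2Kh(\rho) \geq \tfrac12K\sqrt{r\ell}.
\]
Hence $G_f(x,y) \geq \exp(K^2\ell/64)$. As $\rho \leq L/2$, each of $x$ and $y$ ranges over a set containing a triangle of area $\rho^2/2$. These pairs therefore have measure at least $\rho^4/4 \geq \eee^{-30-4\ell} \geq \eee^{-34\ell}$, and
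\[
I \geq \exp\big((K^2/64 - 34)\ell\big) \geq \exp(K^2/64 - 34). \qedhere
\]
\end{proof}

\subsection{Existence of the limit field}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
\textbf{Step 1: Tightness.}
Lemmas~\ref{lem:increments} and \ref{lem:modulus} and Fubini's theorem give
\begin{equation}
\label{eq:K-bound}
\bE\exp\big(K_L(\phi_N)^2/64\big) \leq \eee^{34}\,2^{d/2}L^4, \qquad\text{for all } N \in \bN,\ L \in \bN^*.
\end{equation}
Given $\epsilon > 0$, Markov's inequality provides numbers $A_L$ such that $\bP(K_L(\phi_N) > A_L) \leq 2^{-L}\epsilon$ for all $N$ and $L$. Each $\phi_N$ then lies, with probability at least $1 - \epsilon$, in the set
\[
\big\{f \in C([0,\infty)^2) : |f| \leq 1 \text{ and } K_L(f) \leq A_L \text{ for all } L \in \bN^*\big\},
\]
which is compact by the Arzel\`a--Ascoli theorem. So the sequence is tight, and by Prokhorov's theorem it has a subsequence converging in law.

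\noindent
\textbf{Step 2: Properties of the limit.}
Suppose $\phi_{N_k} \to \phi$ in law. At every dyadic point we have $|\phi| = 1$ almost surely. By continuity, $\phi$ is almost surely $\bS^d$-valued.

Translations are continuous maps of $C([0,\infty)^2)$, so Lemma~\ref{lem:stationary} gives property 1) for dyadic $z$. For general $z$, take dyadic points $z_j \to z$. Then $\phi(z_j + \cdot) \to \phi(z + \cdot)$ locally uniformly, hence in law, and 1) follows.

The functional $K_L$ is a supremum of continuous functionals, so it is lower semicontinuous. By the portmanteau theorem, \eqref{eq:K-bound} holds with $\phi$ in place of $\phi_N$, and so $K_L(\phi) < \infty$ almost surely. Since $h(|x|_1) \leq h(2|x|) \leq 2h(|x|)$, this proves 2).
\end{proof}

\end{document}
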